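# A short, self-contained construction of a group of infinite twin-width

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonnet, Geniet, Tessera and Thomassé proved that some finitely generated group has infinite twin-width. Their proof rests on Osajda's labelling theorem, the isometric embedding theorem of graphical small cancellation, and the smallness of classes of bounded twin-width. We give a short proof that uses none of these theorems. It consists of two union bounds and one application of Euler's formula. The main idea is to embed subdivided graphs, with a different subdivision length for each graph.

## 1. Introduction

Let $G$ be a finite graph and $\mathcal P$ a partition of its vertices. In the quotient $G/\mathcal P$, two distinct parts are adjacent if an edge of $G$ joins them. A *merge sequence* starts with the partition into singletons and merges two parts at a time until one part remains. Its *width* is the largest degree occurring in any of its quotients. The *strict twin-width* $\operatorname{stww}(G)$ is the least width of a merge sequence. For an infinite graph, take the supremum over finite induced subgraphs. These are the definitions of [2].

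Ordinary twin-width ignores pairs of completely adjacent parts. It therefore differs from $\operatorname{stww}$ by at most the maximum degree, and for Cayley graphs of finitely generated groups the two are finite together.

**Theorem** ([2, Theorem 1.1]). *There is a group $\Gamma$ with a finite generating set $S$ such that $\operatorname{Cay}(\Gamma,S)$ has infinite twin-width.*

### The known proof

The proof in [2] has four ingredients.

1. Classes of bounded twin-width contain at most $n!\,c^n$ graphs on $\{1,\dots,n\}$ [1].
2. Random cubic graphs can be edited to have logarithmic girth and logarithmic diameter. By (1), this gives such graphs with unbounded twin-width.
3. Osajda's theorem [10], proved with the Lovász Local Lemma, gives an infinite sequence of these graphs a small cancellation labelling over one finite alphabet.
4. Graphical small cancellation theory [4, 5, 8] embeds the labelled graphs isometrically in a Cayley graph.

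Esperet and Giocanti [3] simplified (3), replacing the Local Lemma by an inductive count of partial labellings. They also observed that a bound on the size of the graphs can replace the bound on their diameter. Step (2) can then be replaced by Linial and Simkin's count of regular graphs of high girth [7], as Tucker-Drob does for a related embedding problem [11]. This is the simplest route I know in the literature. It still needs (1), (3) and (4).

### What is new

The contribution is a simpler proof of the same theorem. Replacing every edge of a graph by a path of length $L$ can only lower its strict twin-width to about the $L$-th root. So if our graphs have large enough twin-width, we can afford to give *each graph its own subdivision length*.

This removes the main difficulty of (3). There, a huge graph must avoid all the short words used up by earlier graphs, and a plain union bound cannot achieve that. Here, the length of a single subdivided edge identifies its graph. The graphs can therefore be labelled independently, each by one union bound (Section 4).

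The other ingredients also shrink. One direct count replaces (1) and (2) (Section 2). In place of (4) we need only injectivity, which has a short direct proof (Section 3). No result about twin-width or small cancellation is assumed.

Several ideas are borrowed:

- Counting through balanced partitions with sparse quotient is due to Hendrey, Norin, Steiner and Turcotte [6].
- Greedy constructions of graphs of large girth go back to Erdős and Sachs, and are used for counting in [7].
- Graphical presentations and random labellings of subdivisions come from Gromov [4]. Ollivier and Wise [9] obtain small cancellation in this way for a finite graph.
- Lemma 2 is a known fact [5, 8]. We prove it using pictures, the standard duals of van Kampen diagrams.
- The final inequality of Section 4 is the argument for graph powers in [2].

## 2. Large girth and large twin-width

**Lemma 1.** *For every integer $g\ge 21$ there is a connected graph with at most $16^g$ vertices, maximum degree at most $12$, girth greater than $g$, and strict twin-width greater than $2^g$.*

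*Proof.* Put $T=2^g$ and $n=T^4=16^g$, and fix a set $V$ of $n$ vertices. We may ignore connectedness. Indeed, by contracting the components one at a time, we see that some component has strict twin-width at least that of the whole graph.

**Many graphs have large girth.** Start with no edges and repeat the following $3n$ times: choose an ordered pair $(x,y)$ of vertices that have degree less than $12$ and are at distance at least $g$, and add the edge $xy$.

At every stage, at most $n/2$ vertices have degree $12$, and at most $12^g\le n/4$ vertices are at distance less than $g$ from a given $x$. So there are at least $n/2$ choices for $x$, and then at least $n/4$ for $y$. This gives at least $(n^2/8)^{3n}$ sequences of pairs. Each defines a graph of maximum degree at most $12$ and girth greater than $g$.

**Few graphs have small twin-width.** A *template* is a map $\varphi:V\to\{1,\dots,T^2\}$ together with a set $A\subseteq\{1,\dots,T^2\}^2$. It *covers* the pairs $(x,y)$ with $(\varphi(x),\varphi(y))\in A$. There are $(T^2)^n\,2^{T^4}=(2T^2)^n$ templates.

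We claim that if $G$ is a graph on $V$ with $\operatorname{stww}(G)\le T$, then some template covers all edges of $G$, in both directions, and covers at most $12n^2/T$ pairs in total.

Run a merge sequence of width at most $T$. Initially call every vertex *free*. Whenever a part contains at least $T^2$ free vertices, all its free vertices form a new *block* and stop being free. Any vertices still free at the end form a last block. Before each merge, every part has fewer than $T^2$ free vertices, so every block has size less than $2T^2$. All blocks but the last have size at least $T^2$, so there are at most $T^2$ blocks.

Consider the moment when a block $B$ is formed inside a part $P$. All vertices of later blocks are free and lie outside $P$. Those with a neighbour in $B$ lie in the at most $T$ parts adjacent to $P$. The free vertices of any one part all end up in the same block. Hence $B$ is adjacent to at most $T$ later blocks.

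Let $\varphi$ send each vertex to its block, and let $A$ consist of the ordered pairs of equal or adjacent blocks. Then $|A|\le(2T+1)T^2\le 3T^3$. This template covers at most $3T^3(2T^2)^2=12n^2/T$ pairs, which proves the claim.

Consequently, the proportion of our sequences whose graph has strict twin-width at most $T$ is at most
$$
\frac{(2T^2)^n\,(12n^2/T)^{3n}}{(n^2/8)^{3n}}
=\left(\frac{2\cdot 96^3}{T}\right)^{n}<1,
$$
since $2\cdot96^3<2^{21}$. ∎

## 3. Embedding a labelled graph in a group

Let $\Theta$ be a simple graph, possibly infinite, whose edges are oriented and labelled by letters of a finite set $S$. A *step* is an edge traversed forwards, with its label $s$, or backwards, with label $s^{-1}$. Write $\bar e$ for the reverse of a step $e$. The label of a walk is the word formed by the labels of its steps. A walk is *reduced* if no step $e$ is immediately followed by $\bar e$.

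Call $\Theta$ *folded* if distinct steps leaving the same vertex have distinct labels. The same then holds for steps entering a vertex. So in a folded graph, two distinct walks with the same label use different steps at every position.

A *piece* is a nonempty reduced walk whose label is also the label of another walk in $\Theta$. Define
$$
\Gamma(\Theta)=\langle\, S\mid \text{labels of closed walks in }\Theta\,\rangle .
$$

**Lemma 2.** *Suppose that $\Theta$ is folded, and that every piece is shorter than one sixth of the girth of its component. Then every component of $\Theta$ is isomorphic to a subgraph of $\operatorname{Cay}(\Gamma(\Theta),S)$.*

*Proof.* Fix a base vertex in the component. Send each vertex $x$ to the element represented by the label of a walk from the base vertex to $x$. The relations make this well defined, and the images of adjacent vertices differ by a generator. It remains to prove injectivity. Suppose, then, that some walk $p$ with distinct endpoints has a label $r_0$ that is trivial in $\Gamma(\Theta)$.

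**Pictures.** Consider a finite multigraph drawn on the sphere without crossings, with loops allowed. To distinguish it from $\Theta$, call its vertices *nodes* and its edges *arcs*. Each arc has two *ends*. A *corner* is the gap at a node between one end and the next end clockwise.

A *picture* is such a multigraph in which every end carries a step of $\Theta$, subject to these rules:

- The steps at the two ends of an arc have inverse labels.
- One node, the *root*, has a *marked* corner. Read clockwise from that corner, its steps form a walk with distinct endpoints.
- At every other node, the steps read clockwise form a closed walk.

**A picture exists.** Since $r_0$ is trivial in the group, there are words $u_i$ and labels $r_i$ of closed walks such that
$$
r_0\;u_1r_1u_1^{-1}\cdots u_mr_mu_m^{-1}
$$
freely reduces to the empty word. Write this word along a horizontal line. Above the line, join the pairs of letters that cancel in a fixed free reduction by disjoint semicircles. Below the line, join each letter of $u_i$ to its counterpart in $u_i^{-1}$ by nested semicircles. For each $i\ge0$, put a node just below $r_i$ and join it to the letters of $r_i$. These ends carry the steps of the corresponding walk, and the node of $r_0$ is the root.

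The curves combine into arcs between nodes and into closed curves, which we erase. An arc alternates between upper and lower semicircles, beginning and ending with an upper one. Each semicircle joins inverse letters, so the two ends of the arc have inverse labels. This is a picture.

**A minimal picture.** Take a picture with the fewest arcs, and keep only the component of the root. It has at least one arc, because the walk at the root is nonempty. It also has the following two properties.

**(a)** *The two ends of an arc never carry steps $e$ and $\bar e$.*

Suppose such an arc joins two different nodes. One of them is not the root, so its walk can be read starting anywhere. We may thus write the two walks as $\alpha e\beta$ and $\bar e\gamma$, the second being closed. Contract the arc. The new node reads $\alpha\gamma\beta$, a walk with the same endpoints as $\alpha e\beta$.

Suppose instead that the arc is a loop, at a node reading $\alpha e\gamma\bar e\beta$. Delete the loop and split the node into two nodes, reading $\alpha\beta$ and $\gamma$. The first walk has the original endpoints and the second is closed. No crossing arises, since the ends carrying $\gamma$ are consecutive.

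In both cases we obtain a picture with fewer arcs, a contradiction.

**(b)** *At a node other than the root, no corner lies between steps $e$ and $\bar e$.*

By (a), two such ends would belong to different arcs. Detach both ends from the node and join them across the corner. The two arcs become one arc, whose ends again have inverse labels, and the node still reads a closed walk. This also contradicts minimality.

**Euler's formula.** Let the picture have $N$ nodes, $E$ arcs and $F$ faces. In a face with $k$ corners, give each corner the weight $\frac12-\frac1k$. There are $2E$ corners, so the total weight is
$$
E-F=N-2 .
$$
A corner of negative weight has $k=1$, so it lies between the two ends of a loop. If it were unmarked, these ends would carry consecutive steps $e,f$ of a walk, with inverse labels. Since $\Theta$ is folded, this would give $f=\bar e$, contrary to (a).

Thus only the marked corner can have negative weight, and the corners at the root weigh at least $-\frac12$ in total. Since $(N-1)-\frac12>N-2$, there is a node $v$, other than the root, whose corners weigh less than $1$ in total.

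Call a corner *plain* if its face has exactly two corners, both unmarked. At most five corners at $v$ have $k\ge3$, since each of these weighs at least $\frac16$. At most one corner at $v$ shares a two-cornered face with the marked corner. So at most six corners at $v$ are not plain. Cut the closed walk at $v$ at these corners, or at any one corner if all are plain. This gives at most six walks, which are reduced by (b).

Let $e_1\cdots e_q$ be one of them, and let $f_i$ be the step at the other end of the arc carrying $e_i$. The corner between $e_i$ and $e_{i+1}$ is plain. At the other corner of its face, which is unmarked, $f_{i+1}$ is followed clockwise by $f_i$. Hence $f_q\cdots f_1$ is a walk. Its reverse $\bar f_1\cdots\bar f_q$ has the same label as $e_1\cdots e_q$, and $\bar f_1\ne e_1$ by (a). So $e_1\cdots e_q$ is a piece.

The walk at $v$ therefore consists of at most six pieces, and is shorter than the girth of its component. But it is nonempty, closed and reduced, so it contains a cycle. This is a contradiction. ∎

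## 4. Proof of the theorem

For each integer $\ell\ge128$, put $d=\ell^2$ and let $G_\ell$ be the graph given by Lemma 1 with $g=7d$.

### Step 1: random words

There is a map $w:E(G_\ell)\to\{b,c\}^\ell$ with the following property.

> $(*)$ No path $e_1\cdots e_d$ and walk $f_1\cdots f_d$ in $G_\ell$ satisfy $e_i\neq f_i$ and $w(e_i)=w(f_i)$ for all $i$.

Here $e_i$ and $f_i$ denote unoriented edges. To find $w$, choose its values independently and uniformly. Fix a path and a walk with $e_i\ne f_i$ for all $i$. Together they use $m\ge d$ distinct edges. The relations $e_i\sim f_i$ generate an equivalence relation on these edges. Every class has at least two elements, so there are $k\le m/2$ classes. The probability that $w$ is constant on every class is
$$
2^{-\ell(m-k)}\le 2^{-\ell d/2}\le 2^{-64d}.
$$
The graph has at most $16^{7d}\,12^d<2^{32d}$ walks of length $d$, so there are fewer than $2^{64d}$ pairs to consider. By the union bound, some $w$ satisfies $(*)$.

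### Step 2: the group

Let $S=\{a_1,\dots,a_{12},b,c\}$. Orient $G_\ell$ arbitrarily. At each vertex, give the incident edges distinct numbers from $1$ to $12$. If an edge $e$ goes from $x$ to $y$, with number $i$ at $x$ and number $j$ at $y$, replace it by a directed path of length $\ell+2$ labelled
$$
a_i\,w(e)\,a_j .
$$
Call these paths *segments*, and call the resulting graph $\Theta_\ell$. Put
$$
\Theta=\bigsqcup_{\ell\ge128}\Theta_\ell,\qquad \Gamma=\Gamma(\Theta).
$$
The group $\Gamma$ is generated by the 14 letters of $S$.

### Step 3: each $\Theta_\ell$ embeds

The steps leaving an original vertex have labels $a_i^{\pm1}$ with distinct indices $i$. Of the two steps leaving a subdivision vertex, one has a positive label and the other a negative label. So $\Theta$ is folded.

We claim that every piece in $\Theta_\ell$ is shorter than $(d+1)(\ell+2)$. Suppose that $p$ is a piece of at least this length, and let $p'\ne p$ be a walk in $\Theta$ with the same label. Being reduced, $p$ traverses $d$ consecutive whole segments. The corresponding edges $e_1,\dots,e_d$ form a path in $G_\ell$, because its girth exceeds $d$.

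The letters $a_i$ occur exactly on the first and last edges of segments. So a word $(a_iua_j)^{\pm1}$ with $u\in\{b,c\}^\ell$ can be read in $\Theta$ only along a whole segment of length $\ell+2$. **All such segments belong to $\Theta_\ell$.** Hence the corresponding portion of $p'$ follows a walk $f_1\cdots f_d$ in the same graph $G_\ell$, and $w(f_i)=w(e_i)$ for all $i$.

If $e_i=f_i$ for some $i$, then $p$ and $p'$ cross this segment in the same direction, as the signs of the letters show. They then use the same step at the same position, which is impossible in a folded graph. Thus $e_i\ne f_i$ for all $i$. This contradicts $(*)$ and proves the claim.

The girth of $\Theta_\ell$ exceeds $7d(\ell+2)\ge6(d+1)(\ell+2)$. By Lemma 2, $\operatorname{Cay}(\Gamma,S)$ contains a copy of every $\Theta_\ell$.

### Step 4: the twin-width is infinite

Let $H_\ell$ be the finite subgraph of $\operatorname{Cay}(\Gamma,S)$ induced on a copy of $\Theta_\ell$. Take a merge sequence of $H_\ell$ of width $t=\operatorname{stww}(H_\ell)$. Restrict each of its partitions $\mathcal P$ to $V(G_\ell)$. After discarding empty parts and repetitions, we obtain a merge sequence of $G_\ell$.

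If an edge of $G_\ell$ joins two restricted parts, its segment shows that the original parts are at distance at most $\ell+2$ in $H_\ell/\mathcal P$. This quotient has maximum degree at most $t$, so a ball of radius $\ell+2$ in it has at most $(t+1)^{\ell+2}$ vertices. Therefore
$$
2^{7\ell^2}<\operatorname{stww}(G_\ell)\le\bigl(\operatorname{stww}(H_\ell)+1\bigr)^{\ell+2}.
$$
It follows that $\operatorname{stww}(H_\ell)\to\infty$ as $\ell\to\infty$. Hence $\operatorname{Cay}(\Gamma,S)$ has infinite twin-width. ∎

## 5. Remarks

1. **Other generating sets.** For any other finite generating set of $\Gamma$, the segments become walks of length at most $C(\ell+2)$, with $C$ independent of $\ell$. Step 4 applies with this exponent, so every such Cayley graph has infinite twin-width.

2. **Finite presentation.** The graphs $G_\ell$ and the maps $w$ can be found by finite search, so $\Gamma$ can be taken recursively presented. Higman's theorem [12] says that every finitely generated, recursively presented group embeds in a finitely presented group. Including $S$ among the generators of that group gives a finitely presented example, as in [2].

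3. **Scope.** The argument does not reprove Osajda's theorem, which embeds the unsubdivided graphs isometrically. It shows that this stronger conclusion is unnecessary for twin-width.
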